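\documentclass[journal,a4paper,oneside,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hcB}{\widehat{\mathcal{B}}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\e}{\varepsilon}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\Rate}{\mathrm{Rate}}
\newcommand{\Error}{\mathrm{Error}}
\newcommand{\Leak}{\mathrm{Leakage}}
\newcommand{\markov}{\leftrightarrow}
\newcommand{\done}{\hfill$\blacksquare$}
\allowdisplaybreaks

\title{Short Proof of Coding Theorems for Wiretap Channel
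and Secret Key Agreement Based on Hash Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The purpose of this paper is to give a short, self-contained proof of the
theorem of Muramatsu and Miyake that ensembles with a hash property, such as
sparse matrices, achieve the secrecy capacity of a wiretap channel. The code
and the hypothesis are unchanged. One entropy inequality, in which the hashed
sequence may depend on the hash function, shows both that the encoder succeeds
and that the message is hidden. It also yields their theorem on secret key
agreement.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of
Muramatsu and Miyake \cite[Theorem 1]{MM}, which constructs codes for the
wiretap channel \cite{W75}\cite{CK78} from any ensemble of functions with the
hash property of \cite{HASH}. The code consists of a minimum-divergence encoder
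and a maximum-likelihood decoder. We also reprove \cite[Theorem 3]{MM} on secret
key agreement \cite{Mau93}\cite{AC93}. As in \cite{MM}, leakage is measured per
letter. The universal variants in \cite{MM} are not treated here.

The proof in \cite{MM}, the only one we know for this code, bounds five error
events. It uses saturation and collision lemmas from \cite{HASH}, a series of
lemmas on typical sets, and a slowly growing sequence tuned to the ensemble.
Secrecy is obtained indirectly: a second decoder is built for an eavesdropper
who is told the message, and Fano's inequality is combined with an estimate of
the joint entropy of the input and output.

Our proof bounds the eavesdropper's uncertainty directly. The obstacle is that
the codeword is computed from the hash functions, whereas the usual bounds on
hashing require the hashed sequence to be independent of them. However, on an
event of high probability, the joint distribution of the functions and the
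codeword is at most a constant times a product distribution. This is enough for
an entropy bound (Lemma~\ref{lem:entropy}). Applied without side information,
the bound shows that the encoder succeeds. Applied with the eavesdropper's
observation, it gives secrecy. The second decoder, Fano's inequality, the joint
entropy estimate, the separate saturation lemma and the growing sequence all
disappear, and one use of Chebyshev's inequality replaces the lemmas on typical
sets. The proofs quote no lemma from \cite{MM} or \cite{HASH}.

Several ingredients are not new. The error analysis in \cite{MM} already
restricts attention to slightly more sequences than there are hash values, and
bounds the probability of a codeword by that of its hash value.
Lemma~\ref{lem:decode} is a case of the collision bound in \cite{HASH}. The
calculation behind Lemma~\ref{lem:entropy} is that of the leftover hash lemma
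and privacy amplification \cite{ILL89}\cite{BBCM95}, with side information
handled as in \cite{Ren05}\cite{DORS08}. Its closest relative is the
balanced-coloring lemma of \cite{MM11}\cite{Mur14}, which is stated under the
``strong hash property,'' gives strong secrecy in \cite{MM11}, and replaces the
saturation lemma in \cite{Mur14}. Codes are also derived from privacy
amplification in \cite{HM10}\cite{RR11}\cite{YAG14}. Those three papers use
two-universal hashing or random binning and an encoder that samples from a bin,
so they do not cover the code of \cite{MM}. Our contribution is to let the
sequence depend on the hash function, so that this calculation applies to the
minimum-divergence encoder itself.

\section{Definitions and Notations}

Alphabets are finite and logarithms have base $2$. We write
$|\theta|^+\equiv\max\{\theta,0\}$, and $\chi(\cdot)$ is the indicator of a
condition. Sequences are in boldface, $\nu_{\xx}$ is the type (empirical
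distribution) of $\xx$, and $D(\cdot\|\cdot)$ is the divergence. The random
variables $X,Y,Z$ have the joint distribution $\mu_{XYZ}$. When its marginal or
conditional distributions are evaluated at sequences, the product over the $n$
letters is meant. A distribution conditioned on a letter of probability zero is
chosen arbitrarily.

For an event $\E$, let $H(L|V,\E)$ be the conditional entropy computed under
$P(\cdot|\E)$. Conditioning on the indicator of $\E$ gives
\begin{equation}
 H(L|V)\geq P(\E)H(L|V,\E).
 \label{eq:cond}
\end{equation}

List the elements of $\X^n$ in nondecreasing order of $D(\nu_{\xx}\|\mu_X)$,
breaking ties by any fixed rule. For functions $F$ and $A$ on $\X^n$, the
minimum-divergence encoder and the maximum-likelihood decoder are
\begin{align*}
 g_F(l)&\equiv\text{the first $\xx$ in the list such that $F\xx=l$},\\
 g_A(\cc|\yy)&\equiv\arg\max_{\xx:A\xx=\cc}\mu_{X|Y}(\xx|\yy).
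\end{align*}
Either output is arbitrary when no $\xx$ meets the constraint, and the decoder
may break ties in any way. No rule for ties is given in \cite{MM}. The proof
there presumes that the encoder prefers the members of a set fixed in advance,
as it does here.

\section{$(\alpha,\beta)$-hash Property}

An \emph{ensemble} specifies, for each $n$, a random function $\Phi$ from $\X^n$
to a set of $N_\Phi$ \emph{labels}. Its \emph{rate} is
$R_\Phi\equiv\lim_{n\to\infty}\frac1n\log N_\Phi$.

\begin{df}[\cite{HASH}]
An ensemble has the \emph{hash property} if there are sequences
$\alpha=\alpha(n)\to1$ and $\beta=\beta(n)\to0$ such that, for all
$\T,\T'\subset\X^n$,
\begin{equation}
 \sum_{\xx\in\T,\ \xx'\in\T'}P(\Phi\xx=\Phi\xx')
 \leq|\T\cap\T'|+\frac{\alpha|\T||\T'|}{N_\Phi}+\beta\min\{|\T|,|\T'|\}.
 \tag{H}\label{eq:hash}
\end{equation}
\end{df}

The definition in \cite{HASH} also requires that
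$\log N_\Phi=l\log|\X|-o(n)$ for functions into $\X^l$. This condition serves
only to convert the output lengths used in \cite{MM} into rates. Two-universal
families and the sparse matrices of \cite[Theorem 2]{HASH} are examples of
ensembles with the hash property.

Let $F\equiv(A,B,\hB)$ be drawn from $\A\times\B\times\hcB$ with distribution
$p_F$. The label set of $A$ is $\im\A$, the union of the images of the functions
in $\A$, and likewise for $B$ and $\hB$. We regard
\[
 AB:\xx\mapsto(A\xx,B\xx)
 \qquad\text{and}\qquad
 F:\xx\mapsto(A\xx,B\xx,\hB\xx)
\]
as ensembles. As in the proofs of \cite{MM}, their label sets are the products,
so $N_{AB}=N_AN_B$ and $N_F=N_AN_BN_{\hB}$. By taking maxima, we may use one
nonnegative pair $(\alpha,\beta)$ for $A$, $AB$ and $F$. Neither linearity nor
independence of the three functions is needed.

The hash property is used only through the next two lemmas, whose proofs are in
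the Appendix.

\begin{lem}
\label{lem:entropy}
Let $\Phi$ be one of $A$, $AB$, $F$, and assume that it satisfies
(\ref{eq:hash}) under $p_F$. Let $Q$ be any joint distribution of $F$, a
sequence $U\in\X^n$ and a finite-valued $V$ such that
\begin{equation}
 Q(f,\xx,v)\leq p_F(f)\rho(\xx,v)\quad\text{for all }f,\xx,v,
 \label{eq:dominated}
\end{equation}
where $\rho\geq0$. Put $\sigma\equiv\sum_{\xx,v}\rho(\xx,v)$ and
$\gamma\equiv\sum_v\max_{\xx}\rho(\xx,v)$. Then, under $Q$,
\[
 H(\Phi U|F,V)\geq
 -\log\left(\sigma\left[\frac{\alpha\sigma}{N_\Phi}+(1+\beta)\gamma\right]\right).
\]
\end{lem}

\begin{lem}
\label{lem:decode}
If $A$ satisfies (\ref{eq:hash}), then for fixed $\xx,\yy$ with
$\mu_{X|Y}(\xx|\yy)>0$,
\[
 P\big(g_A(A\xx|\yy)\neq\xx\big)
 \leq\frac{\alpha}{N_A\,\mu_{X|Y}(\xx|\yy)}+\beta.
\]
\end{lem}

\section{Wiretap Channel Coding}

A stationary memoryless channel $\mu_{YZ|X}$ delivers $Y$ to the receiver and
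$Z$ to the eavesdropper. Its secrecy capacity is \cite{CK78}
\begin{equation}
 \max_{\hX\markov X\markov YZ}\big[I(\hX;Y)-I(\hX;Z)\big].
 \label{eq:capacity}
\end{equation}
When the receiver's channel is more capable than the eavesdropper's, one may
take $\hX=X$.

We recall the code of \cite{MM} for an input distribution $\mu_X$. The functions
$F=(A,B,\hB)$ and a label $\cc\in\im\A$ are fixed and public. The message $M$
and the sender's private randomness $W$ are independent and uniform on $\im\B$
and $\im\hcB$. The sender transmits $X^n\equiv g_F(\cc,M,W)$, and the receiver
outputs $Bg_A(\cc|Y^n)$. The performance of the code is measured by
\[
 \Rate\equiv\frac{\log N_B}n,\qquad
 \Error\equiv P\big(Bg_A(\cc|Y^n)\neq M\big),\qquad
 \Leak\equiv\frac{I(M;Z^n)}n.
\]

\begin{thm}
\label{thm:wiretap}
Assume that $A$, $AB$ and $F$ have the hash property, and that
\begin{equation}
 R_A>H(X|Y),\qquad R_A+R_B+R_{\hB}<H(X).
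 \label{eq:rates}
\end{equation}
Then, for every $\delta>0$ and all large $n$, some $A\in\A$, $B\in\B$,
$\hB\in\hcB$ and $\cc\in\im\A$ satisfy
\begin{equation}
 \Rate>R_B-\delta,\qquad\Error<\delta,\qquad
 \Leak<|I(X;Z)-R_{\hB}|^++\delta.
 \label{eq:general}
\end{equation}
In particular, for the rates used in \cite{MM},
\[
 R_A=H(X|Y)+\e_A,\qquad R_B=I(X;Y)-I(X;Z),\qquad R_{\hB}=I(X;Z)-\e_{\hB},
\]
with any $0<\e_A<\e_{\hB}<\delta$, we obtain
\begin{equation}
 \Rate>I(X;Y)-I(X;Z)-\delta,\qquad\Error<\delta,\qquad\Leak<\delta.
 \label{eq:special}
\end{equation}

Suppose that $(\hX,X)$ attains (\ref{eq:capacity}). If the code is built for
$\mu_{YZ|\hX}$ and $\mu_{\hX}$, and each letter of the codeword is passed
through $\mu_{X|\hX}$ before transmission, then the rate approaches the secrecy
capacity as $\delta\to0$. In the more capable case this extra channel is
unnecessary.
\end{thm}

\begin{rem}
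The statements from ``In particular'' onward are \cite[Theorem 1]{MM}. When
$I(X;Z)=0$, the value of $R_{\hB}$ used there is negative. That case is covered
by (\ref{eq:general}) with $\hB$ constant and $R_B=I(X;Y)-2\e_A$. For randomly
generated codebooks, leakage bounds of the form in (\ref{eq:general}) are known;
see, e.g., \cite{Hay12}.
\end{rem}

\section{Secret Key Agreement from Correlated Source Outputs}

The sender, the receiver and the eavesdropper observe $X^n$, $Y^n$ and $Z^n$,
which are drawn from the memoryless source $\mu_{XYZ}$. There is no $\hB$ here,
so $F=(A,B)$. In the protocol analyzed in \cite{MM}, the sender publishes
$C\equiv AX^n$ and keeps the key $M\equiv BX^n$. The receiver's key is
$Bg_A(C|Y^n)$. We put
\[
 \Rate\equiv\frac{H(M)}n,\qquad
 \Error\equiv P\big(Bg_A(C|Y^n)\neq M\big),\qquad
 \Leak\equiv\frac{I(M;Z^n,C)}n.
\]

\begin{thm}
\label{thm:ska}
Assume that $A$ and $AB$ have the hash property and that $R_A>H(X|Y)$. Let
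$\lambda\equiv|R_A+R_B-H(X|Z)|^+$. Then, for every $\delta>0$ and all large $n$,
some $A\in\A$ and $B\in\B$ satisfy
\[
 \Rate>R_B-\lambda-\delta,\qquad\Error<\delta,\qquad\Leak<\lambda+\delta.
\]
In particular, (\ref{eq:special}) holds for this protocol when
$R_A=H(X|Y)+\e_A$, $R_B=I(X;Y)-I(X;Z)$ and $0<\e_A<\delta$.
\end{thm}

\begin{rem}
The forward secret key capacity is the maximum of $I(\hX;Y|T)-I(\hX;Z|T)$ over
$T\markov\hX\markov X\markov YZ$ \cite{AC93}. To approach it, the sender
generates $(T,\hX)$ from $X$ letter by letter and publishes $T^n$.
Theorem~\ref{thm:ska} is then applied to the source $(\hX,(Y,T),(Z,T))$. This
completes the statement of \cite[Theorem 3]{MM}.
\end{rem}

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{thm:wiretap}}

Fix an integer $k\geq1$ and a number $0<\e<R_A-H(X|Y)$. Neither affects the
code. Let $\cS$ consist of the first $kN_F$ sequences in the list, and consider
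the conditions
\begin{align}
 \mu_{X|Y}(\xx|\yy)&\geq2^{-n[H(X|Y)+\e]},\label{eq:Y}\\
 \mu_{Z|X}(\zz|\xx)&\leq2^{n[I(X;Z)+\e]}\mu_Z(\zz).\label{eq:Z}
\end{align}
We need the following law of large numbers, which is proved in the Appendix.

\begin{lem}
\label{lem:lln}
The set $\cS$ exists for large $n$. When $\xx\in\cS$ is sent, the outputs
$(\yy,\zz)$ satisfy (\ref{eq:Y}) and (\ref{eq:Z}) with probability tending to
$1$, uniformly in $\xx$.
\end{lem}

Draw $F$ from $p_F$ and, independently, a uniform label $(C,M,W)$. Send
$X^n\equiv g_F(C,M,W)$. Let $\E$ be the event that $(C,M,W)$ lies in the image
$F(\cS)$ and that $(X^n,Y^n,Z^n)$ satisfies (\ref{eq:Y}) and (\ref{eq:Z}). Put
$p\equiv P(\E)$.

Since $\cS$ is an initial segment of the list, $(C,M,W)\in F(\cS)$ implies that
$X^n\in\cS$ and $FX^n=(C,M,W)$. So, given $F=f$, the events $\E$ and $X^n=\xx$
together force the label to be $f\xx$, which has probability $1/N_F$. Hence
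\begin{equation}
 P(F=f,X^n=\xx,Y^n=\yy,Z^n=\zz,\E)
 \leq p_F(f)\,\frac{\mu_{YZ|X}(\yy,\zz|\xx)}{N_F}\,
 \chi\big(\xx\in\cS,\ (\ref{eq:Y}),\ (\ref{eq:Z})\big).
 \label{eq:key}
\end{equation}
The right side is $p_F$ times a fixed measure of total mass at most $k$.

First, we bound $p$. Let $U$ be uniform on $\cS$ and independent of $F$, and let
$V$ be constant. Lemma~\ref{lem:entropy} applies with $\Phi=F$, $\sigma=1$ and
$\gamma=1/(kN_F)$. With Jensen's inequality it gives
\[
 \log E|F(\cS)|\geq E\log|F(\cS)|\geq H(FU|F)
 \geq\log\frac{N_F}{\alpha+(1+\beta)/k}.
\]
The label lies in $F(\cS)$ with probability $E|F(\cS)|/N_F$. By
Lemma~\ref{lem:lln}, therefore,
\begin{equation}
 \liminf_{n\to\infty}p\geq\frac k{k+1}.
 \label{eq:p}
\end{equation}

Next, we bound the error probability. On $\E$ we have $AX^n=C$ and $BX^n=M$, so
an error requires $g_A(AX^n|Y^n)\neq X^n$. From (\ref{eq:key}) and
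Lemma~\ref{lem:decode},
\begin{equation}
 E[\Error]\leq1-p+k\left[\frac{\alpha2^{n[H(X|Y)+\e]}}{N_A}+\beta\right],
 \label{eq:error}
\end{equation}
where the expectation is over $(F,C)$. The term in brackets tends to $0$.

Next, we bound the leakage. By (\ref{eq:key}), the distribution of
$(F,X^n,Z^n)$ conditioned on $\E$ satisfies (\ref{eq:dominated}) with
\[
 \rho(\xx,\zz)\equiv\frac{\mu_{Z|X}(\zz|\xx)}{pN_F}\,
 \chi\big(\xx\in\cS,\ (\ref{eq:Z})\big),
 \qquad\sigma\leq\frac kp,
 \qquad\gamma\leq\frac{2^{n[I(X;Z)+\e]}}{pN_F}.
\]
Since $(C,M)=(AX^n,BX^n)$ on $\E$, Lemma~\ref{lem:entropy} with $\Phi=AB$ gives
\begin{equation}
 H(C,M|F,Z^n,\E)\geq\log N_{AB}-\Delta,
 \qquad
 \Delta\equiv\log\left(\frac k{p^2}
 \left[\alpha k+(1+\beta)\frac{2^{n[I(X;Z)+\e]}}{N_{\hB}}\right]\right).
 \label{eq:delta}
\end{equation}
As $k$ is fixed and $p$ is bounded away from $0$, we have
$\Delta/n\to|I(X;Z)+\e-R_{\hB}|^+$. Now
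\begin{align}
 nE[\Leak]=I(M;Z^n|F,C)
 &=\log N_B-H(M|F,C,Z^n)\notag\\
 &\leq\log N_{AB}-H(C,M|F,Z^n)\notag\\
 &\leq(1-p)\log N_{AB}+p\Delta,
 \label{eq:leak}
\end{align}
where the first inequality uses $H(C|F,Z^n)\leq\log N_A$, and the second uses
(\ref{eq:cond}) and (\ref{eq:delta}).

Finally, in (\ref{eq:error}) and (\ref{eq:leak}) let $n\to\infty$ using
(\ref{eq:p}), and then let $k\to\infty$ and $\e\to0$. This shows that
\[
 E[\Error]\to0,\qquad
 \limsup_{n\to\infty}E[\Leak]\leq\lambda'\equiv|I(X;Z)-R_{\hB}|^+.
\]
By Markov's inequality, the probability that $\Error\geq\delta$ tends to $0$,
and the probability that $\Leak\geq\lambda'+\delta$ has upper limit at most
$\lambda'/(\lambda'+\delta)<1$. For large $n$, some value of $(F,C)$ avoids both
events. Since $\Rate\to R_B$, this proves (\ref{eq:general}).

The rates of \cite{MM} sum to $H(X)+\e_A-\e_{\hB}$, so they satisfy
(\ref{eq:rates}), and $\lambda'=\e_{\hB}$. Replacing $\delta$ by
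$\delta-\e_{\hB}$ in (\ref{eq:general}) gives (\ref{eq:special}). The last
assertion is (\ref{eq:special}) for the channel $\mu_{YZ|\hX}$, which is the
cascade of $\mu_{X|\hX}$ and $\mu_{YZ|X}$.
\done

\subsection{Proof of Theorem~\ref{thm:ska}}

Draw $F$ independently of the source, and fix $0<\e<R_A-H(X|Y)$. Let $\E$ be the
event that (\ref{eq:Y}) holds and
$\mu_{X|Z}(X^n|Z^n)\leq2^{-n[H(X|Z)-\e]}$. Then $p\equiv P(\E)\to1$ by the law
of large numbers. Lemma~\ref{lem:decode} gives (\ref{eq:error}) with $k=1$, so
$E[\Error]\to0$.

Apply Lemma~\ref{lem:entropy} conditionally on $\E$, with $\rho$ the conditional
distribution of $(X^n,Z^n)$. Here $\sigma=1$ and
$\gamma\leq2^{-n[H(X|Z)-\e]}/p$. Together with (\ref{eq:cond}), this yields
\[
 \liminf_{n\to\infty}\frac{H(C,M|F,Z^n)}n\geq\min\{R_A+R_B,\ H(X|Z)-\e\}.
\]
Put $d(f)\equiv\frac1n[\log N_{AB}-H(C,M|Z^n,F=f)]\geq0$. Letting $\e\to0$ gives
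$\limsup_n E[d(F)]\leq\lambda$. By Markov's inequality as before, for large $n$
some $f$ has $\Error<\delta$ and $d(f)<\lambda+\delta/2$. For this $f$,
\[
 \log N_B\geq H(M)\geq H(M|C,Z^n)\geq H(C,M|Z^n)-\log N_A=\log N_B-nd(f).
\]
Thus $\Leak\leq d(f)$ and $\Rate\geq\frac1n\log N_B-d(f)$, which proves the
first claim. For the second, note that $\lambda=\e_A$ and replace $\delta$ by
$\delta-\e_A$.
\done

\section{Conclusion}

The wiretap channel and secret key agreement theorems of Muramatsu and Miyake
were derived from one entropy bound and one union bound. The entropy bound needs
only domination by a product measure, so it applies to the output of the
minimum-divergence encoder. It also bounds the leakage for every rate of the
sender's private randomness allowed by (\ref{eq:rates}).

\appendix
\subsection{Proof of Lemma~\ref{lem:entropy}}

Write $\Phi_f$ for the function $\Phi$ when $F=f$. Fix $\xx$ and $v$, and apply
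(\ref{eq:hash}) to $\T=\{\xx\}$ and $\T'=\{\xx':\rho(\xx',v)>t\}$. Its right
side is at most $\alpha|\T'|/N_\Phi+1+\beta$. Integrating over
$0\leq t<\max_{\xx'}\rho(\xx',v)$ gives
\begin{equation}
 \sum_fp_F(f)\sum_{\xx':\Phi_f\xx'=\Phi_f\xx}\rho(\xx',v)
 \leq q(v)\equiv\frac{\alpha}{N_\Phi}\sum_{\xx'}\rho(\xx',v)
 +(1+\beta)\max_{\xx'}\rho(\xx',v).
 \label{eq:weighted}
\end{equation}
Put $L\equiv\Phi U$, and use the letter $Q$ also for the distributions derived
from $Q$. Then
\begin{equation}
 Q(L|F,V)=\frac{Q(F,L,V)}{p_F(F)q(V)}\cdot\frac{p_F(F)q(V)}{Q(F,V)},
 \label{eq:factor}
\end{equation}
and the denominators are positive almost surely by (\ref{eq:dominated}). The
mean of the second factor under $Q$ is at most
$\sum_vq(v)=\alpha\sigma/N_\Phi+(1+\beta)\gamma$. For the first factor,
\[
 E_Q\left[\frac{Q(F,L,V)}{p_F(F)q(V)}\right]
 \leq\sum_{\xx,v:\rho(\xx,v)>0}\frac{\rho(\xx,v)}{q(v)}
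 \sum_fp_F(f)\sum_{\xx':\Phi_f\xx'=\Phi_f\xx}\rho(\xx',v)
 \leq\sigma,
\]
where the first inequality uses (\ref{eq:dominated}) twice and the second uses
(\ref{eq:weighted}). Taking logarithms in (\ref{eq:factor}) and applying
Jensen's inequality to each factor, we get
$-H(L|F,V)\leq\log\sigma+\log\sum_vq(v)$.
\done

\subsection{Proof of Lemma~\ref{lem:decode}}

The set $\T'\equiv\{\xx'\neq\xx:\mu_{X|Y}(\xx'|\yy)\geq\mu_{X|Y}(\xx|\yy)\}$ has
at most $1/\mu_{X|Y}(\xx|\yy)$ elements. If $g_A(A\xx|\yy)\neq\xx$, then
$A\xx'=A\xx$ for some $\xx'\in\T'$. The union bound and (\ref{eq:hash}) with
$\T=\{\xx\}$ give the claim.
\done

\subsection{Proof of Lemma~\ref{lem:lln}}

Choose types $\nu_n$ of length $n$ that converge to $\mu_X$ and vanish wherever
$\mu_X$ does. By Stirling's formula there are $2^{nH(X)+o(n)}$ sequences of type
$\nu_n$. By (\ref{eq:rates}) this exceeds $kN_F$ for large $n$. So $\cS$ exists,
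and every $\xx\in\cS$ satisfies
$D(\nu_{\xx}\|\mu_X)\leq D(\nu_n\|\mu_X)\to0$. Hence $\xx$ contains only letters
of positive probability, and $\nu_{\xx}\to\mu_X$ uniformly on $\cS$ by Pinsker's
inequality.

When $\xx\in\cS$ is sent, each of
\[
 \frac1n\sum_{i=1}^n\log\frac1{\mu_{X|Y}(x_i|Y_i)}
 \qquad\text{and}\qquad
 \frac1n\sum_{i=1}^n\log\frac{\mu_{Z|X}(Z_i|x_i)}{\mu_Z(Z_i)}
\]
is an average of independent terms with values in a fixed finite set of real
numbers. The variances are therefore $O(1/n)$, uniformly in $\xx$. The means are
fixed linear functions of $\nu_{\xx}$, whose values at $\mu_X$ are $H(X|Y)$ and
$I(X;Z)$. Chebyshev's inequality completes the proof.
\done

\begin{thebibliography}{99}

\bibitem{MM}
J.~Muramatsu and S.~Miyake, ``Construction of codes for wiretap channel and
secret key agreement from correlated source outputs by using sparse matrices,''
arXiv:0903.4014. Theorem numbers refer to this preprint.

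\bibitem{W75}
A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54,
pp.~1355--1387, 1975.

\bibitem{CK78}
I.~Csisz\'ar and J.~K\"orner, ``Broadcast channels with confidential messages,''
\emph{IEEE Trans. Inform. Theory}, vol.~24, pp.~339--348, 1978.

\bibitem{HASH}
J.~Muramatsu and S.~Miyake, ``Hash property and coding theorems for sparse
matrices and maximum-likelihood coding,'' \emph{IEEE Trans. Inform. Theory},
vol.~56, 2010; arXiv:0801.3878.

\bibitem{Mau93}
U.~M. Maurer, ``Secret key agreement by public discussion from common
information,'' \emph{IEEE Trans. Inform. Theory}, vol.~39, pp.~733--742, 1993.

\bibitem{AC93}
R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and
cryptography, Part I: Secret sharing,'' \emph{IEEE Trans. Inform. Theory},
vol.~39, pp.~1121--1132, 1993.

\bibitem{ILL89}
R.~Impagliazzo, L.~A. Levin, and M.~Luby, ``Pseudo-random generation from
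one-way functions,'' \emph{Proc. 21st ACM Symp. Theory of Computing},
pp.~12--24, 1989.

\bibitem{BBCM95}
C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized
privacy amplification,'' \emph{IEEE Trans. Inform. Theory}, vol.~41,
pp.~1915--1923, 1995.

\bibitem{Ren05}
R.~Renner, \emph{Security of Quantum Key Distribution}, Ph.D. thesis, ETH
Z\"urich, 2005.

\bibitem{DORS08}
Y.~Dodis, R.~Ostrovsky, L.~Reyzin, and A.~Smith, ``Fuzzy extractors: How to
generate strong keys from biometrics and other noisy data,'' \emph{SIAM J.
Comput.}, vol.~38, pp.~97--139, 2008.

\bibitem{MM11}
J.~Muramatsu and S.~Miyake, ``Construction of strongly secure wiretap channel
code based on hash property,'' \emph{Proc. IEEE Int. Symp. Inform. Theory},
2011.

\bibitem{Mur14}
J.~Muramatsu, ``Channel coding and lossy source coding using a constrained
random number generator,'' arXiv:1302.0951.

\bibitem{HM10}
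M.~Hayashi and R.~Matsumoto, ``Construction of wiretap codes from ordinary
channel codes,'' arXiv:1001.1197.

\bibitem{RR11}
J.~M. Renes and R.~Renner, ``Noisy channel coding via privacy amplification and
information reconciliation,'' \emph{IEEE Trans. Inform. Theory}, vol.~57,
pp.~7377--7385, 2011.

\bibitem{YAG14}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output
statistics of random binning,'' arXiv:1203.0730.

\bibitem{Hay12}
M.~Hayashi, ``Quantum wiretap channel with non-uniform random number and its
exponent and equivocation rate of leaked information,'' arXiv:1202.0325.

\end{thebibliography}
\end{document}
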